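\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,booktabs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\h}{\boldsymbol{h}}
\newcommand{\ep}{\varepsilon}
\newcommand{\e}{\mathrm{e}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}

\title{A short proof of the sup-norm rates of estimation\\ for stochastic damping Hamiltonian systems}
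\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dexheimer and Strauch obtained nonclassical sup-norm rates for kernel estimation of the invariant density of a continuously observed kinetic diffusion in any dimension. We give a short proof of their theorem. One Gaussian estimate for the probability of returning to a small box yields all six regimes of the rate and the exceptional logarithms. The rest is Bernstein's inequality on a grid, with no chaining and no covariance inequality. The proof covers all moments of the loss, including the faster rates away from zero velocity, where the original result concerned the first moment. It also gives the non-adaptive rate for drift estimation, under one hypothesis fewer.
\end{abstract}

\section{Introduction}

A particle moving in a potential under friction and random forcing is commonly described by a \emph{stochastic damping Hamiltonian system}. Its state $Z_t=(X_t,Y_t)\in\R^d\times\R^d$, made up of position and velocity, solves
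\begin{equation}\label{eq:sde}
\mathrm{d}X_t=Y_t\dd t,\qquad \mathrm{d}Y_t=b(Z_t)\dd t+\sigma(Z_t)\dd W_t,\qquad b(x,y)=-c(x,y)y-\nabla V(x),
\end{equation}
where $W$ is a $d$-dimensional Brownian motion. The noise acts on the velocity alone. In a short time $t$, the velocity therefore fluctuates by about $t^{1/2}$, while the position deviates from a straight line by about $t^{3/2}$.

Estimation of the invariant density $\rho$ from discrete and partial observations was studied in \cite{CLP1,CPS}. A continuous record allows faster rates than independent data do. This effect goes back to \cite{CL}; see also \cite{Bosq} and, for nondegenerate diffusions, \cite{DR}. For \eqref{eq:sde} with $d=1$, Delattre, Gloter and Yoshida \cite{DGY} found that the pointwise rate depends on the ratio of the two smoothness indices of $\rho$ and on whether the velocity vanishes. Dexheimer and Strauch \cite[Theorem~3.6]{DS} extended this to all dimensions and to the sup-norm risk. Their theorem is the subject of this paper.

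The proof in \cite{DS}, which is the only one we know of, starts from four variance bounds. Each is obtained by cutting a covariance integral into as many as five ranges and tuning the cut points. On general domains, the proof continues with covering number estimates and the uniform moment bound of \cite{DST}, which rests on generic chaining \cite{Dirksen}. Domains away from zero velocity need a separate argument, which is carried out for the first moment.

Two observations shorten this considerably. First, in suitable coordinates, the Gaussian bound for the probability of returning to a box \emph{factors} into two small ball probabilities. This gives one explicit function $q$, defined in \eqref{eq:q}, and every case of the theorem is a value of the elementary integral $\int_0^R 1\wedge(r/t)^k\dd t$. Second, after the path is cut into blocks of length $(\log T)^2$, only the uncentred second moment of an occupation time over \emph{one block} is needed. Covariances never have to be shown to decay, and the single cut point $(\log T)^{-2}$ serves in all cases. The resulting deviation probabilities are smaller than any prescribed power of $T$, so a union bound gives all moments.

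Several ingredients are borrowed. The ballistic exit from a box with nonzero velocity comes from \cite{DGY}. The bound on the semigroup in Step~2 of the proof of Proposition~\ref{prop:var} is \cite[Lemma~2]{DGY} and \cite[Lemma~A.1]{DS}, and we reprove it by the stopping argument of the latter. Sums and differences of velocities are used as coordinates in one of the variance bounds of \cite{DS}. Comparison with independent blocks is classical (see \cite{Yu}), as is the use of a grid, which \cite{DS} employs away from zero velocity. No result of \cite{DS,DGY,DST} is used in the proofs of our theorems.

Section~\ref{sec:prelim} lists the assumptions. Section~\ref{sec:density} treats the invariant density, with the variance bound in Section~\ref{sec:var} and the main theorem in Section~\ref{sec:rate}. There we also make explicit two conventions on the bias that are tacit in \cite{DS}, and show that neither can be dropped. Section~\ref{sec:drift} applies the method to the drift. The abstract moment bounds and the adaptive procedure in \cite[Section~4]{DS} are not considered. The proofs are in the appendix.

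\section{Preliminaries}\label{sec:prelim}

We work in the framework of \cite{DS}. Equation \eqref{eq:sde} has a unique non-explosive weak solution $\Z$ with strong Feller semigroup $(P_t)$, so $\Z$ is a continuous strong Markov process. We write $\cA$ for the following three conditions.

\begin{itemize}
\item[$(\cA_1)$] There are transition densities $p_t$ and a unique invariant law $\mu$, which has a density $\rho$.
\item[$(\cA_2)$] For each bounded $\Lambda\subset\R^{2d}$ there are $c_G,c_U>0$ such that $p_t\le p_t^G+p_t^U$ on $\Lambda\times\Lambda$ for $0<t\le1$. Here, with $z=(x,y)$ and $z'=(x',y')$,
\[
p_t^G(z,z')=c_Gt^{-2d}\exp\Big(-\frac{\|y'-y\|^2}{4c_Gt}-\frac{3\|x'-x-t(y+y')/2\|^2}{c_Gt^3}\Big),
\]
and $p_t^U\ge0$ satisfies $\int p_t^U(z,z')\dd z'\le c_U\e^{-1/(c_Ut)}$ for $z\in\Lambda$.
\item[$(\cA_3)$] There are $c_\kappa,\kappa>0$ with $\int\|P_t(z,\cdot)-\mu\|_{\mathrm{TV}}\,\mu(\mathrm{d}z)\le c_\kappa\e^{-\kappa t}$ for $t\ge0$.
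\end{itemize}

Sufficient conditions on the coefficients, based on \cite{Wu,KMM,CLP1}, are given in \cite[Lemma~2.1]{DS}.

\paragraph{Additional assumptions and notation}
The process is stationary, that is, $Z_0\sim\mu$. We write $\|\cdot\|$ for the Euclidean norm and $|\cdot|$ for the maximum norm. We fix a bounded open set $D\subset\R^{2d}$ and an open set $D'\supset\overline D$, and put
\[
\ep_D=\inf_{(x,y)\in D}\|y\|,\qquad \|f\|_D=\sup_{z\in D}|f(z)|,\qquad
\mathcal R^{(p)}_\infty(\hat f,f;D)=\E\big[\|\hat f-f\|_D^p\big]^{1/p}.
\]
The observation time $T$ is always assumed large. Constants $C$, and those implied by $\lesssim$ and $\asymp$, may change from line to line. They depend neither on $T$ nor on the time or space variables.

\section{Invariant density estimation}\label{sec:density}

For bandwidths $\h=(h_1,h_2)$ and a function $L$ on $\R^{2d}$, set
\[
v=(h_1h_2)^d,\qquad L_{\h}(x,y)=v^{-1}L(x/h_1,y/h_2).
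\]
Let $K(x,y)=K_1(x)K_2(y)$, where $K_1,K_2$ are Lipschitz functions supported in $[-\frac12,\frac12]^d$. The estimator is
\[
\hat\rho_{\h,T}(z)=\frac1T\int_0^TK_{\h}(z-Z_t)\dd t.
\]
Its value at $z$ involves only the visits of $\Z$ to the box
\[
Q(z)=z+[-h_1/2,h_1/2]^d\times[-h_2/2,h_2/2]^d,
\]
which has volume $v$. We call $\h$ \emph{polynomial} if $T^{-C}\le h_1,h_2\le T^{-1/C}$ for some $C$.

\subsection{Variance bound}\label{sec:var}

For $\ep\in\{0,\ep_D\}$, define
\begin{equation}\label{eq:q}
q(t)=\min\Big\{1,\ \frac{h_2}{\sqrt t},\ \frac{h_1}{th_2},\ \frac{h_1h_2}{t^2}\Big\}^d,\qquad
\tau=\begin{cases}\int_0^\infty q(t)\dd t,&\ep=0,\\[2pt] \int_0^{h_1}q(t)\dd t,&\ep>0.\end{cases}
\end{equation}
The nontrivial entries of $q$ describe three ways of leaving a box: the velocity diffuses, the position is transported at speed $h_2$, or both components diffuse. If the velocity is bounded away from zero, the position leaves after a time of order $h_1$. Thus $\tau$ plays the role of the mean duration of a visit.

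\begin{proposition}\label{prop:var}
Assume $\cA$. Let $\rho$ be bounded on $D'$, let $\h$ be polynomial, and let $\ep\in\{0,\ep_D\}$. Then, for all $z_0\in D$ and $0<m\le2(\log T)^2$,
\[
\E\Big[\Big(\int_0^m\1_{Q(z_0)}(Z_t)\dd t\Big)^2\Big]\lesssim mv\big(\tau+v(\log T)^{4d+2}\big).
\]
\end{proposition}

To describe the size of $\tau$ for smoothness indices $\beta_1,\beta_2>0$, define
\begin{equation}\label{eq:theta}
\theta=\begin{cases}
\frac1{3\beta_1}+\frac1{\beta_2},&\ep=0,\ 3\beta_1\ge\beta_2,\ d=1,\\[2pt]
\frac2{\beta_2},&\ep=0,\ 3\beta_1\ge\beta_2,\ d\ge2,\\[2pt]
\frac1{\beta_1}-\frac1{\beta_2},&\ep=0,\ 3\beta_1<\beta_2,\\[2pt]
\frac1{2\beta_1}+\frac1{\beta_2},&\ep>0,\ 2\beta_1\ge\beta_2,\ d=1,\\[2pt]
\frac2{\beta_2},&\ep>0,\ 2\beta_1\ge\beta_2,\ d\ge2,\\[2pt]
\frac1{\beta_1},&\ep>0,\ 2\beta_1<\beta_2.
\end{cases}
\end{equation}
Put $\chi=\sqrt{\log T}$ in the three cases
\begin{equation}\label{eq:log}
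(\ep=0,\ 3\beta_1<\beta_2,\ d=1),\quad(\ep=0,\ 3\beta_1>\beta_2,\ d=2),\quad(\ep>0,\ 2\beta_1>\beta_2,\ d=2),
\end{equation}
and $\chi=1$ otherwise.

\begin{lemma}\label{lem:tau}
If $\h$ is polynomial and $h_i\asymp\lambda^{1/\beta_i}$, $i=1,2$, for some $\lambda=\lambda(T)$, then $\tau\lesssim\lambda^\theta\chi^2$.
\end{lemma}

\subsection{Rate of convergence}\label{sec:rate}

Proposition~\ref{prop:var} leads to the following uniform bound. For the invariant density we only need $L=K$ and $g=1$.

\begin{proposition}\label{prop:dev}
In the setting of Proposition~\ref{prop:var}, let $L$ be Lipschitz with support in $[-\frac12,\frac12]^{2d}$, and let $g$ be measurable and bounded on $D'$. Put
\[
S_{L,g}(z)=\frac1T\int_0^TL_{\h}(z-Z_t)g(Z_t)\dd t,\qquad
\Delta=\sqrt{\frac{\tau\log T}{Tv}}+\frac{(\log T)^{2d+2}}{\sqrt T}+\frac{(\log T)^3}{Tv}.
\]
For all $A,p\ge1$ there is a constant $C$ such that $\Gamma=\|S_{L,g}-\E S_{L,g}\|_D$ satisfies
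\[
\PP(\Gamma>C\Delta)\le T^{-A}\qquad\text{and}\qquad\E[\Gamma^p]^{1/p}\le C\Delta.
\]
\end{proposition}

We turn to the bias. Let $l_i$ be the largest integer strictly below $\beta_i$. For a multi-index $\alpha$, write $\deg\alpha=\sum_j\alpha_j$.

\begin{definition}\label{def:holder}
A function $g$ belongs to $\cH_{D'}(\beta_1,\beta_2)$ if the following holds for each coordinate direction $e$, with $i=1$ for position coordinates and $i=2$ for velocity coordinates. The derivatives $\partial_e^kg$, $0\le k\le l_i$, are bounded on $D'$, and
\[
|\partial_e^{l_i}g(z+te)-\partial_e^{l_i}g(z)|\le C|t|^{\beta_i-l_i},\qquad z\in D',\ t\in\R.
\]
The kernel $K_i$ is \emph{adapted to} $\beta_i$ if $\int K_i=1$ and $\int u^\alpha K_i(u)\dd u=0$ for all $\alpha\neq0$ with $\deg\alpha\le\beta_i$ and $\max_j\alpha_j<\beta_i$.
\end{definition}

Every product kernel of order $l_i$ is adapted to $\beta_i$. So is every kernel of order $l_i$ if $d=1$ or if $\beta_i$ is not an integer. The next bound is classical (compare \cite[Proposition~1]{CoLa}). We include a proof that covers all adapted kernels.

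\begin{lemma}\label{lem:bias}
If $g\in\cH_{D'}(\beta_1,\beta_2)$ and each $K_i$ is adapted to $\beta_i$, then, for small $h_1,h_2$,
\begin{equation}\label{eq:bias}
\|K_{\h}*g-g\|_D\lesssim h_1^{\beta_1}+h_2^{\beta_2}.
\end{equation}
\end{lemma}

Let $\overline\beta=2(\beta_1^{-1}+\beta_2^{-1})^{-1}$ and
\[
\Upsilon=\overline\beta\,\theta,\qquad\Psi=\Big(\frac{\log T}T\Big)^{\frac{\overline\beta}{2(\overline\beta+d)-\Upsilon}}.
\]
The quantities $\Upsilon$, $\Psi$ and $\chi$ are exactly $\Upsilon$, $\Psi$ and $\chi_{\mathcal B}$ of \cite{DS}. Each line of \eqref{eq:theta} shows that
\begin{equation}\label{eq:range}
0<\theta<2d/\overline\beta,\qquad\text{and}\qquad\theta<1\ \text{ if }\beta_1>1,\ \beta_2>2.
\end{equation}

\begin{theorem}\label{thm:main}
Assume $\cA$, and let $\beta_1>1$ and $\beta_2>2$. Take $\ep=0$ or $\ep=\ep_D$, and choose $h_i\asymp\Psi^{1/\beta_i}$, $i=1,2$. Then the following holds for every $p\ge1$.
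\begin{enumerate}
\item[(a)] If $\rho$ is bounded on $D'$, then
\[
\mathcal R^{(p)}_\infty(\hat\rho_{\h,T},\rho;D)\le\|K_{\h}*\rho-\rho\|_D+\cO(\Psi\chi).
\]
\item[(b)] If $\rho\in\cH_{D'}(\beta_1,\beta_2)$ and each $K_i$ is adapted to $\beta_i$, then
\[
\mathcal R^{(p)}_\infty(\hat\rho_{\h,T},\rho;D)\in\cO(\Psi\chi).
\]
\end{enumerate}
\end{theorem}

\begin{remark}
The choices $\ep=0$ and $\ep=\ep_D$ give the two parts of \cite[Theorem~3.6]{DS}. The second is stated there for $p=1$ only. In our proof, the lower bounds on $\beta_1,\beta_2$ serve only to ensure $\theta<1$.

In \cite{DS}, the variance bounds assume that $\rho$ is bounded, and \eqref{eq:bias} is quoted as a known fact. Given these two inputs, part (a) yields the conclusion of \cite{DS} with no further condition. Part (b) spells out two conventions needed for \eqref{eq:bias}. The H\"older condition must hold on a neighbourhood of $\overline D$, and, when $d\ge2$ and $\beta_i$ is an integer, the mixed moments of $K_i$ of degree $\beta_i$ must vanish. As the next example shows, the rate can fail if either is omitted.
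\end{remark}

\begin{example}
Let $d=2$, $D=(0,1)^2\times(-1,1)^2$, $c=\mathbb I$ and $\sigma=\sqrt2\,\mathbb I$. Define $V$ by $\e^{-V(x)}=\e^{-\|x\|^2/2}+\phi(x)G(x)$, where $G\in C^2$, $G(0)=0$, and $\phi$ is a smooth cutoff with small support that equals $1$ near $0$. Then $\cA$ holds by \cite[Lemma~2.1]{DS}, and $\rho\propto\e^{-V(x)-\|y\|^2/2}$. The risk is at least the bias at $0\in\overline D$. Up to $\cO(\Psi)$, this bias has the order of $I=|\int K_1(u)G(-h_1u)\dd u|$.

The function $G(x)=(x_1)_-^3(x_2)_-^3$ vanishes on all axis-parallel lines that meet $(0,1)^2$, so $\rho\in\cH_D(\beta_1,\beta_2)$ for all $\beta_1,\beta_2$. Since $G$ is not a polynomial near $0$, there are adapted kernels with $I\asymp h_1^6$. For $\beta_1>6$ this is of larger order than $\Psi\chi$.

For $G(x)=x_1^2x_2\log\|x\|$ we have $\rho\in\cH_{\R^4}(3,\beta_2)$. If $K_1$ has order $2$ but $\int u_1^2u_2K_1(u)\dd u\ne0$, then $I\asymp h_1^3\log(1/h_1)\asymp\Psi\log T$.
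\end{example}

\section{Drift estimation}\label{sec:drift}

The same deviation bound gives \cite[Theorem~4.5]{DS} for all moments and without the hypothesis $\overline\beta>d$ made there. As in \cite{DS}, suppose in this section that $b$ is locally bounded and $\sigma$ is bounded. Let $\hat\rho$ be the estimator of Theorem~\ref{thm:main} for $\ep=0$, and let $\Psi$ and $\chi$ refer to this case. For $j\in\{1,\dots,d\}$ and a second pair of bandwidths $\h$, put
\[
\overline b_j(z)=\frac1T\int_0^TK_{\h}(z-Z_t)\dd Y^j_t,\qquad
\hat b_j=\frac{\overline b_j}{|\hat\rho|+r_T},\qquad r_T=\Psi\chi\,\e^{\sqrt{\log T}}.
\]
We use the version of $\overline b_j$ that is continuous in $z$. Its existence is part of the proof.

\begin{theorem}\label{thm:drift}
Assume $\cA$. Let $\rho,b^j\rho\in\cH_{D'}(\beta_1,\beta_2)$ with $\beta_1>1$ and $\beta_2>2$, and let each $K_i$ be adapted to $\beta_i$. Put $\Phi=(\log T/T)^{\overline\beta/(2(\overline\beta+d))}$ and choose $h_i\asymp\Phi^{1/\beta_i}$. Then, for every $p\ge1$,
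\[
\E\big[\|(\hat b_j-b^j)\rho\|_D^p\big]^{1/p}\in\cO(\Phi).
\]
\end{theorem}

\appendix

\section{Proofs for Section~\ref{sec:density}}

\begin{proof}[Proof of Proposition~\ref{prop:var}]
Write $Q=Q(z_0)=Q_1\times Q_2$. For large $T$ we have $Q\subset D'$, so $\rho\le C$ on $Q$. Fix a closed cube $\Lambda$ that contains all these boxes at distance at least $1$ from its boundary. Put $s=(\log T)^{-2}$, and let $\eta$ stand for any quantity of the form $C\e^{-1/(Cs)}$. Such a quantity is smaller than every power of $T$, and in particular $\eta\le v^2$. By $(\cA_2)$,
\begin{equation}\label{eq:PG}
P_t(z,Q)\le\int_Qp_t^G(z,z')\dd z'+\eta,\qquad z\in\Lambda,\ 0<t\le s.
\end{equation}
For $z=(x,y)$ and $z'=(x',y')$, use the coordinates
\[
x,\qquad\overline y=(y+y')/2,\qquad u_1=x'-x-t\overline y,\qquad u_2=y'-y.
\]
This change of variables preserves volume. In these coordinates, $p_t^G$ is a constant times the density of $(t^{3/2}\xi_1,t^{1/2}\xi_2)$ at $(u_1,u_2)$, where $\xi_1,\xi_2$ are independent centred Gaussian vectors whose laws do not depend on $t$. In particular, for fixed $\delta>0$ and $t\le s$,
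\begin{equation}\label{eq:far}
|u_1|/t+|u_2|\ge\delta\quad\Longrightarrow\quad p_t^G(z,z')\le Ct^{-2d}\e^{-1/(Ct)}\le\eta.
\end{equation}
We now bound $F(t)=\PP(Z_0\in Q,\,Z_t\in Q)=\int_Q\rho(z)P_t(z,Q)\dd z$.

\medskip\noindent\emph{Step 1: $t\le s$.}
If $z,z'\in Q$, then $x\in Q_1$, $\overline y\in Q_2$, $|u_2|\le h_2$ and $|t\overline y+u_1|\le h_1$. With $\overline Y$ uniform on $Q_2$ and independent of $\xi_1$, this gives
\[
\iint_{Q\times Q}p_t^G\lesssim v\;\PP\big(|t^{1/2}\xi_2|\le h_2\big)\;\PP\big(|t\overline Y+t^{3/2}\xi_1|\le h_1\big).
\]
The density of $t^{1/2}\xi_2$ is at most $Ct^{-d/2}$. A bound on the density of either of two independent summands is also a bound on the density of their sum. Hence $t\overline Y+t^{3/2}\xi_1$ has density at most $(th_2)^{-d}\wedge Ct^{-3d/2}$, and
\[
\iint_{Q\times Q}p_t^G\lesssim v\Big(1\wedge\frac{h_2}{\sqrt t}\Big)^d\Big(1\wedge\frac{h_1}{th_2}\wedge\frac{h_1}{t^{3/2}}\Big)^d\le v\,q(t).
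\]
By \eqref{eq:PG}, $F(t)\le Cvq(t)+\eta$.

If $\ep>0$, there is a fixed $\delta\in(0,1)$ with $|\overline y|\ge2\delta$ on $Q_2$. For $t\ge h_1/\delta$ and $z,z'\in Q$ we then have $|u_1|\ge2\delta t-h_1\ge\delta t$, so $F(t)\le\eta$ by \eqref{eq:far}. Since $q$ is nonincreasing, $\int_0^{h_1/\delta}q\le\tau/\delta$. For both $\ep=0$ and $\ep>0$, therefore,
\[
\int_0^sF(t)\dd t\lesssim v\tau+v^2.
\]

\noindent\emph{Step 2: $t\ge s$.}
For $z\in\Lambda$, \eqref{eq:PG} gives $P_s(z,Q)\lesssim vs^{-2d}$. A path started outside $\Lambda$ must hit $\partial\Lambda$ before reaching $Q$. So, by the strong Markov property,
\[
\sup_{z\notin\Lambda}P_s(z,Q)\le\sup_{z\in\partial\Lambda,\ 0<t\le s}P_t(z,Q).
\]
For $z\in\partial\Lambda$, $z'\in Q$ and $t\le s$ we have $1\le|z'-z|\le|u_1|+|u_2|+Cs$. Thus \eqref{eq:far} applies with $\delta=1/2$, and the last supremum is at most $\eta$ by \eqref{eq:PG}. Hence $\sup_zP_s(z,Q)\lesssim vs^{-2d}$. Writing $P_t=P_{t-s}P_s$, we get $F(t)\lesssim v^2s^{-2d}$ for all $t\ge s$.

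\medskip
By stationarity, the second moment in question is at most $2m\int_0^mF(t)\dd t$. Since $m\le2/s$, the two steps bound this by $Cm(v\tau+v^2s^{-2d-1})$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tau}]
Changing the bandwidths by bounded factors changes $\tau$ by a bounded factor, so we may take $h_i=\lambda^{1/\beta_i}$. The conditions $3\beta_1\ge\beta_2$ and $2\beta_1\ge\beta_2$ then read $h_1\ge h_2^3$ and $h_1\ge h_2^2$. If $\ep>0$ and $h_1<h_2^2$, then $\tau\le h_1=\lambda^\theta$. In the other cases, $q(t)\le1\wedge(r/t)^k$, where $k$ and $r\le R$ are as follows.
\begin{center}
\begin{tabular}{lccc}
\toprule
&$r$&$R$&$k$\\
\midrule
$\ep=0$, $h_1\ge h_2^3$&$h_2^2$&$h_1^{2/3}$&$d/2$\\
$\ep=0$, $h_1<h_2^3$&$h_1/h_2$&$h_2^2$&$d$\\
$\ep>0$, $h_1\ge h_2^2$&$h_2^2$&$h_1$&$d/2$\\
\bottomrule
\end{tabular}
\end{center}
In the last row, $\tau=\int_0^Rq$. In the first two rows, the last entry of $q$ gives
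\[
\int_R^\infty q\le R\,(h_1h_2/R^2)^d=R\,(r/R)^k.
\]
In all three rows, therefore,
\[
\tau\le2\int_0^R1\wedge(r/t)^k\dd t\lesssim
\begin{cases}\sqrt{rR},&k=1/2,\\ r\,(1+\log(R/r)),&k=1,\\ r,&k>1.\end{cases}
\]
Inserting $r$ and $R$ gives $\lambda^\theta$ in each case. An extra factor $\cO(\log T)$ appears only if $k=1$ and $r<R$, and these are the cases \eqref{eq:log}.
\end{proof}

We use Bernstein's inequality in the following form \cite[Theorem~2.10]{BLM}. If $I_1,\dots,I_n$ are independent, $|I_j|\le M$ and $\sum_j\E I_j^2\le\Sigma$, then
\begin{equation}\label{eq:bern}
\PP\Big(\Big|\sum_j(I_j-\E I_j)\Big|>\sqrt{2\Sigma u}+Mu\Big)\le2\e^{-u},\qquad u>0.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:dev}]
Write $S=S_{L,g}$. On $D$, the function $S-\E S$ is Lipschitz with the deterministic constant $C/(v(h_1\wedge h_2))$, which is at most a power of $T$. So there are an exponent $N$ and a set $D_T\subset D$ of at most $T^N$ points such that $\Gamma\le\max_{D_T}|S-\E S|+1/T$.

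Let $n=\lfloor T/(2(\log T)^2)\rfloor$ and $m=T/(2n)$, so that $(\log T)^2\le m\le2(\log T)^2$. Cut the path into the $2n$ segments $\omega_j=(Z_{jm+t})_{0\le t\le m}$. Given the past up to time $(j-1)m$, the segment $\omega_j$ is a path of $\Z$ with initial law $P_m(Z_{(j-1)m},\cdot)$. By $(\cA_3)$, making $\omega_j$ independent of $\omega_0,\dots,\omega_{j-2}$ therefore changes the joint law by at most $c_\kappa\e^{-\kappa m}$ in total variation. By induction, the law of the $n$ even segments is within $nc_\kappa\e^{-\kappa m}$ of that of $n$ independent copies of $\omega_0$. The same is true of the odd segments.

For $z\in D$, put $I_j(z)=\int_{jm}^{(j+1)m}L_{\h}(z-Z_t)g(Z_t)\dd t$, so that $TS=\sum_jI_j$. The integrand is bounded in absolute value by $Cv^{-1}\1_{Q(z)}(Z_t)$. Proposition~\ref{prop:var} thus gives
\[
|I_j(z)|\lesssim\frac{(\log T)^2}v,\qquad n\,\E[I_j(z)^2]\lesssim T\Big(\frac\tau v+(\log T)^{4d+2}\Big).
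\]
For $u=(N+A+1)\log T$, the threshold in \eqref{eq:bern} is at most $CT\Delta$. Apply \eqref{eq:bern} to the independent copies at each point of $D_T$, once for the even and once for the odd segments. This yields
\[
\PP(\Gamma>C\Delta)\le4T^N\e^{-u}+2nc_\kappa\e^{-\kappa m}\le T^{-A}.
\]
Finally, $\Gamma\le C/v$ always holds, so $\E[\Gamma^p]^{1/p}\le C\Delta+Cv^{-1}T^{-A/p}$. The last term is at most $\Delta$ if $A$ is chosen large enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $v\asymp\Psi^{2d/\overline\beta}$, so the definition of $\Psi$ gives $\log T/(Tv)\asymp\Psi^{2-\theta}$. By Lemma~\ref{lem:tau},
\begin{equation}\label{eq:Delta}
\Delta\lesssim\Psi\chi+\frac{(\log T)^{2d+2}}{\sqrt T}+\Psi^{2-\theta}(\log T)^2\lesssim\Psi\chi.
\end{equation}
The last step uses \eqref{eq:range}: the exponent in the definition of $\Psi$ is below $1/2$ because $\theta<2d/\overline\beta$, and $2-\theta>1$. Since $\hat\rho_{\h,T}=S_{K,1}$ has mean $K_{\h}*\rho$, Proposition~\ref{prop:dev} gives (a). Part (b) follows from (a) and \eqref{eq:bias}, because $h_i^{\beta_i}\asymp\Psi$.
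\end{proof}

It remains to supply the deterministic bias bound, which is quoted without proof in \cite{DS}.

\begin{proof}[Proof of Lemma~\ref{lem:bias}]
Convolving first in $x$ and then in $y$ reduces the claim to one group of $d$ variables. We drop the index $i$ and move the point under consideration to the origin. Let $r_0>0$ be small enough that all cubes below lie in $D'$.

For $r\le r_0$, let $J_k$ denote polynomial interpolation in the $k$th variable at $l+1$ equidistant nodes of $[-r,r]$. These operators are bounded in the sup-norm uniformly in $r$, and they reproduce polynomials of degree $l$. Taylor's formula therefore gives $|g-J_kg|\lesssim r^\beta$ on $[-r,r]^d$. By telescoping, the polynomial $J_1\cdots J_dg=\sum_{\max_j\alpha_j\le l}a_\alpha(r)u^\alpha$ is also within $Cr^\beta$ of $g$ on this cube.

Comparing the polynomials for $r$ and $2r$ gives $|a_\alpha(r)-a_\alpha(2r)|\lesssim r^{\beta-\deg\alpha}$. The coefficients are bounded for $r\in[r_0/2,r_0]$, so a dyadic sum shows that $|a_\alpha(h)|\lesssim h^{\beta-\deg\alpha}$ whenever $\deg\alpha>\beta$. Hence, on $[-h,h]^d$,
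\[
g(u)=\sum_{\deg\alpha\le\beta,\ \max_j\alpha_j\le l}a_\alpha(h)u^\alpha+\cO(h^\beta).
\]
Convolution with an adapted kernel preserves the value of this polynomial at $0$, and the claim follows.
\end{proof}

\section{Proofs for Section~\ref{sec:drift}}

We use three standard facts from \cite[Chapters~I and~IV]{RY}. A continuous local martingale $M$ with $M_0=0$ satisfies $\PP(|M_T|>\sqrt{2wu},\,\langle M\rangle_T\le w)\le2\e^{-u}$ for $u,w>0$. It also satisfies the Burkholder--Davis--Gundy inequality $\E|M_T|^k\le C_k\E\langle M\rangle_T^{k/2}$. Finally, let a random field on a cube in $\R^{2d}$ satisfy $\|M(z)-M(z')\|_{L^k}\le B|z-z'|$ with $k>4d$. By Kolmogorov's criterion, it has a version whose $\frac12$-H\"older constant has $L^k$ norm at most $CB$.

\begin{proof}[Proof of Theorem~\ref{thm:drift}]
For the bandwidths of $\overline b_j$ we have $\log T/(Tv)\asymp\Phi^2$, and $\tau\lesssim1$ by Lemma~\ref{lem:tau}. Hence $\Delta\lesssim\Phi$. By \eqref{eq:sde},
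\[
\overline b_j=S_{K,b^j}+M,\qquad M(z)=\frac1T\int_0^TK_{\h}(z-Z_t)\,(\sigma(Z_t)\dd W_t)^j.
\]
Proposition~\ref{prop:dev} and Lemma~\ref{lem:bias} give $\mathcal R^{(p)}_\infty(S_{K,b^j},b^j\rho;D)\lesssim\Phi$.

The bracket of $M(z)$ is $(Tv)^{-1}S_{K^2,a_{jj}}(z)$, where $a=\sigma\sigma^\top$. By Proposition~\ref{prop:dev}, it is at most $C/(Tv)$ for all $z\in D$, outside an event of probability $T^{-A}$.

Fix $k>2p\vee4d$. The Burkholder--Davis--Gundy inequality gives $\|M(z)\|_{L^k}\le T^N$ and $\|M(z)-M(z')\|_{L^k}\le T^N|z-z'|$ for some $N$. So $M$ has a continuous version for which both $\|M\|_D$ and the $\frac12$-H\"older constant have $L^k$ norm at most $CT^N$. Replacing $D$ by a $T^{-2N-2}$-net with polynomially many points then changes $\|M\|_D$ by $\cO(1/T)$ in $L^k$.

On this net, the exponential inequality with $u=C\log T$ and a union bound give $\max|M|\le C\Phi$ outside an event of probability $2T^{-A}$. By the Cauchy--Schwarz inequality, that event contributes at most $CT^{N-A/(2p)}$ to the $L^p$ norm. Taking $A$ large, we obtain $\mathcal R^{(p)}_\infty(\overline b_j,b^j\rho;D)\lesssim\Phi$ for every $p$.

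To pass to $\hat b_j$, write
\[
(\hat b_j-b^j)\rho=\frac{\rho}{|\hat\rho|+r_T}\Big(\overline b_j-b^j\rho+b^j\big(\rho-|\hat\rho|-r_T\big)\Big).
\]
Since $\theta>0$, we have $\Psi\chi\le r_T\lesssim\Phi$. By the above and Theorem~\ref{thm:main}, the supremum over $D$ of the second factor is $\cO(\Phi)$ in $L^{2p}$. The first factor is always at most $C/r_T$, and it is at most $1$ on the event $\{\|\hat\rho-\rho\|_D\le r_T\}$. Since $r_T/(\Psi\chi)\to\infty$, Proposition~\ref{prop:dev}, \eqref{eq:bias} and \eqref{eq:Delta} show that this event fails with probability at most $T^{-A}$, for any $A$. So the supremum of the first factor is $\cO(1)$ in $L^{2p}$, and the Cauchy--Schwarz inequality completes the proof.
\end{proof}

\end{document}
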